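\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\CLE}{\mathrm{CLE}}

\title{A short proof of the four-arm upper bound\\
for the planar random walk loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

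\begin{abstract}
Gao, Nolin and Qian proved that in the random walk loop soup on $\Zb^2$ with
intensity at most $1/2$, the probability that two outermost clusters cross an
annulus decays at least with the four-arm exponent of the corresponding
conformal loop ensemble. We give a short proof of this theorem from the same
two inputs: the convergence of clusters and the value of the continuum exponent.

Their separation lemmas and loop surgery are replaced by an elementary
inequality between Green's matrices. This inequality holds in every subset of
the lattice, so the two clusters can be treated one at a time. The argument
also shows that the clusters need not be outermost.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the random walk loop soup (RWLS) in subsets of $\Zb^2$, at
a subcritical or critical intensity $\alpha\in(0,1/2]$. Overlapping loops form
clusters, and we bound the probability that two different large clusters visit
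the same small box. By analogy with percolation, this is called a four-arm event.

\subsection{Background: loop soups and their scaling limit}

Lawler and Trujillo Ferreras \cite{LTF} introduced the RWLS as a lattice
version of the Brownian loop soup of Lawler and Werner \cite{LW}. Sheffield and
Werner \cite{ShW} showed that the outer boundaries of the outermost Brownian
clusters form a conformal loop ensemble $\CLE_\kappa$, where
$\kappa\in(8/3,4]$ is determined by
\[
\alpha=\frac{(3\kappa-8)(6-\kappa)}{4\kappa}.
\]
Lupu \cite{Lu19}, building on work of van de Brug, Camia and Lis \cite{BCL},
proved that the discrete outer boundaries converge to this ensemble. Its
four-arm exponent was shown by Gao, Nolin and Qian \cite{GNQ3} to be
\[
\xi=\xi(\alpha):=\frac{(12-\kappa)(\kappa+4)}{8\kappa}.
\]
These results control discrete annuli of fixed aspect ratio. The application to
level sets of the Gaussian free field in \cite{GNQ2} requires a bound for all
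annuli, down to the lattice scale.

\subsection{Motivation: relation to earlier proofs}

Such a bound is the main theorem of \cite{GNQ1}. As in critical percolation
\cite{SmW}, it is obtained by dominating the four-arm probability by a product
over annuli of large fixed ratio. The obstacle is that one loop can take part
in the event at many scales. In \cite{GNQ1}, long loops are cut open and closed
up again locally. To keep the two clusters apart during this operation, the
authors develop several separation lemmas for packets of random walks in a loop
soup, and then go through the ways in which the two clusters can use long
loops. For $\alpha=1/2$ and the soup in a box, Bi, Gao, Nolin and Qian
\cite{BGNQ} later obtained an upper bound with no loss in the exponent. That
work also builds on separation and quasi-multiplicativity.

We keep the product over scales. From \cite{GNQ1} we also take the ideas of
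trading a long loop for two shorter ones through Palm's formula, and of
confining clusters with the FKG inequality to gain independence. However, we
apply them only to a \emph{one-arm} event. One-arm submultiplicativity for loop
soups is known in dimensions three and higher, by work of Cai and Ding
\cite{CD1,CD2}; Gao \cite{Gao} gives a proof by loop splitting. Like
\cite{CD1}, we condition on two partial clusters. What is needed here is a
planar version that is uniform over arbitrarily rough domains, because our
domain will be the complement of the other cluster. Freezing one arm in this
way is a familiar device for Brownian intersection exponents; see \cite{LSW}.

\subsection{Main result: the four-arm bound}

Let $B_r:=[-r,r]^2\cap\Zb^2$, let $A_{r,R}$ be the square annulus with radii
$r$ and $R$, and let $\Lc_D$ be the RWLS in $D$ with intensity $\alpha$.

\begin{theorem}\label{thm:main}
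Let $\alpha\in(0,1/2]$ and $\eps>0$. There is $C(\alpha,\eps)<\infty$ such
that, for all integers $1\le d_1<d_2$ and every set $D$ with
$B_{d_2}\subseteq D\subseteq\Zb^2$,
\[
\Pb\big(\text{two distinct clusters of $\Lc_D$ cross }A_{d_1,d_2}\big)
\le C(\alpha,\eps)\,(d_2/d_1)^{-\xi(\alpha)+\eps}.
\]
\end{theorem}

This contains \cite[Theorems 1.3 and 6.2]{GNQ1}, where the two clusters are
required to be outermost and $D\supseteq B_{2d_2}$. The proof has three steps.
\begin{itemize}
\item \emph{Splitting a loop}. The mass of loops joining two sets across an
annulus is at most a constant times the product of the masses of two families
of shorter loops (Lemma~\ref{lem:split}). The only hypothesis is that the
complement of the domain crosses the annulus. We never construct the shorter
loops. Their mass is bounded from below by noting that a product of eigenvalues
in $(0,1]$ is at most the smallest of them (Lemma~\ref{lem:matrix}).
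\item \emph{Locality}. Consequently, one long cluster can be exchanged for $n$
clusters confined to $n$ prescribed annuli, at a cost $C^n$
(Proposition~\ref{prop:local}).
\item \emph{Two clusters}. We make this exchange for the second cluster in the
complement of the first, and then for the first cluster in the complement of
the pieces just obtained. What remains is a product over scales
(Proposition~\ref{prop:product}).
\end{itemize}

No result of \cite{GNQ1} is used. As in that paper, the convergence to CLE and
the CLE four-arm estimate are taken as inputs (Theorems~\ref{thm:conv}
and~\ref{thm:cle}). The latter, whose proof in \cite{GNQ3} involves a
separation argument in the continuum, serves only to supply the value of the
exponent. Our simplification concerns the passage to the lattice, which is the
subject of \cite{GNQ1}. We bypass the four-arm locality and
quasi-multiplicativity statements of that paper, and we do not treat its
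two-arm and boundary variants.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains notation and standard facts.
Section~\ref{sec:cle} states the two inputs and derives two estimates at a
single scale. The splitting lemmas, which are the core of the argument, are in
Section~\ref{sec:split}. Section~\ref{sec:arm} deduces locality and then
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We fix notation in Section~\ref{sec:notation}, recall the basic properties of
the soup in Section~\ref{sec:rwls}, and record two facts on Green's functions
in Section~\ref{sec:elem}.

\subsection{Notation and conventions}\label{sec:notation}

Norms and diameters refer to the $\ell^\infty$ norm $|\cdot|$ on $\Rb^2$. We set
\[
\partial B_r:=\{z\in\Zb^2:|z|=r\},\quad
A_{r,R}:=\{z\in\Zb^2:r\le|z|\le R\},\quad
H_t:=\{(x,y)\in\Zb^2:y>-t\}.
\]
Radii are positive integers, except in Section~\ref{sec:cle}. Paths are
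nearest-neighbor paths, and are also viewed as curves in the plane. A path
with $k\ge0$ steps has \emph{weight} $4^{-k}$.

A connected set \emph{crosses} $A_{r,R}$ if it contains a point of norm at most
$r$ and a point of norm at least $R$. A set $U\subseteq\Zb^2$ is \emph{blocked}
in $A_{r,R}$ if some path in $\Zb^2\setminus U$ crosses $A_{r,R}$. This
property passes to subsets of $U$ and to subannuli.

For a compact connected set $K$, the \emph{filling} $\Fill(K)$ is the union of
$K$ and the bounded components of $\Rb^2\setminus K$. Its boundary is the
\emph{frontier} of $K$. Two disjoint compact connected sets have fillings that
are nested or disjoint.

The intensity $\alpha\in(0,1/2]$ is fixed. Constants $c,C\in(0,\infty)$ may
change from one occurrence to the next, and depend only on $\alpha$ unless we
say otherwise.

\subsection{Random walk loop soup}\label{sec:rwls}

A \emph{loop} $\gamma$ is a closed path of length $|\gamma|\ge2$, taken up to
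cyclic shifts. Its mass is $\nu(\gamma):=4^{-|\gamma|}/J(\gamma)$, where
$J(\gamma)$ is the largest $j$ for which $\gamma$ is a $j$-fold repetition of a
loop. The RWLS $\Lc$ is the Poisson process with intensity $\alpha\nu$, and
$\Lc_U$ consists of its loops contained in $U$.

A \emph{chain} is a finite sequence of loops, each meeting the next. A
\emph{cluster} is a class of loops joined by chains, and we identify it with
the union of these loops in the plane. It is \emph{outermost} if it lies in the
filling of no other cluster. We only consider fillings for soups in finite sets
or in subsets of a half-plane, where all clusters are almost surely bounded
\cite{Lu16}. We write
\begin{align*}
\pi_U(r,R)&:=\Pb(\text{some cluster of $\Lc_U$ crosses }A_{r,R}),\\
m_U(X,Y)&:=\nu(\text{loops in $U$ that meet both $X$ and $Y$}).
\end{align*}
Both quantities increase with $U$.

We use the FKG inequality \cite[Theorem 20.4]{LP}, by which decreasing events
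are positively correlated, and Palm's formula \cite[Theorem 4.1]{LP}: for
$\Phi\ge0$,
\begin{equation}\label{eq:palm}
\Eb\sum_{\gamma\in\Lc}\Phi(\gamma,\Lc)
=\alpha\sum_\gamma\nu(\gamma)\,\Eb\,\Phi(\gamma,\Lc\uplus\{\gamma\}).
\end{equation}
The restrictions of $\Lc$ to disjoint families of loops are independent. This
has two standard consequences.
\begin{itemize}
\item[(M1)] The event that given sets $K_1,\dots,K_n$ are clusters of $\Lc_U$
depends only on the loops that meet them. On this event, the other clusters are
those of the independent soup $\Lc_{U\setminus\bigcup_jK_j}$.
\item[(M2)] Reveal the clusters of $\Lc_U$ through the vertices of $B_r$, in a
fixed order, and stop when one of them crosses $A_{r,R}$. Let $\Lambda$ be the
union of the inspected vertices and the revealed clusters. Given what has been
revealed, the other clusters are distributed as those of a soup in
$U\setminus\Lambda$.
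\end{itemize}
By iterating (M2), the probability of having at least $k$ crossing clusters is
at most $\pi_U(r,R)^k$. The same argument and bound apply to the restriction of
$\Lc_U$ to any fixed family of loops.

\subsection{Elementary results}\label{sec:elem}

For a finite set $V$, let $P_V$ be the transition matrix of simple random walk
restricted to $V$. The Green's matrix $G_V:=(I-P_V)^{-1}$ is symmetric and
positive definite, and $G_V(x,y)$ is the total weight of the paths from $x$ to
$y$ in $V$. We extend it by zero outside $V$, and write $G_V[S]$ for its
restriction to $S\times S$.

The loops in $V$ have total mass
$\sum_{k\ge1}\mathrm{Tr}(P_V^k)/k=\log\det G_V$. For $S\subseteq V$, Jacobi's
identity $\det G_V[S]=\det G_V/\det G_{V\setminus S}$ therefore gives the
classical formula (see \cite{LJ})
\begin{equation}\label{eq:det}
\nu(\text{loops in $V$ that meet }S)=\log\det G_V[S].
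\end{equation}

\begin{lemma}\label{lem:green}
If $U$ is finite and blocked in $A_{s,4s}$, then $G_U(z,y)\le C$ whenever
$|y|=2s$ and $|z-y|\ge s$.
\end{lemma}

\begin{proof}
Fix $y$, and let $g$ be the maximum of $G_U(z,y)$ over $|z-y|\ge s$. By the
strong Markov property, it is attained at some $z$ with $|z-y|=s$, so that
$z\in B_{3s}$. By the invariance principle, with probability at least $c$ the
walk from $z$ traces a circuit around the origin in $A_{s,4s}$ before it leaves
$B_{4s}$. Such a circuit meets $\Zb^2\setminus U$. Stopping the walk when it
leaves $B_{4s}$, we get
\[
g\le G_{B_{4s}}(z,y)+(1-c)\,g .
\]
Finally, $G_{B_{4s}}(z,y)\le G_{B_{6s}}(z-y,0)\le C$, by the estimate
$G_{B_n}(x,0)=\frac2\pi\log(n/|x|)+O(1)$ for $x\in B_n\setminus\{0\}$; see
\cite[Proposition 1.6.7]{La}.
\end{proof}

\section{Conformal loop ensemble}\label{sec:cle}

The two results that we import are stated in Section~\ref{sec:inputs}. They
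enter the rest of the paper only through the two lemmas of
Section~\ref{sec:csq}.

\subsection{Convergence and four-arm exponent}\label{sec:inputs}

Let $\Gamma$ be a non-nested $\CLE_\kappa$ in the half-plane
$\{\mathrm{Im}\,z>-1\}$. Its loops are disjoint Jordan curves in this open
half-plane, and each fixed point is almost surely surrounded by one of them.

\begin{theorem}[{\cite[Theorem 1.1]{Lu19}}]\label{thm:conv}
Let $Z$ be a finite subset of $\{\mathrm{Im}\,z>-1\}$. Take the frontiers of
those outermost clusters of $\Lc_{H_t}$ whose fillings meet $tZ$, and rescale
them by $1/t$. As the integer $t$ tends to infinity, this collection converges
in law to the collection of loops of $\Gamma$ that surround a point of $Z$.
Here two finite collections are within distance $\delta$ if some bijection
between them matches sets at Hausdorff distance at most $\delta$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{GNQ3}}]\label{thm:cle}
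Fix $r\in(0,1)$. The probability that two loops of a $\CLE_\kappa$ in the unit
disk each meet both circles of radii $u$ and $r$ around $0$ is $O(u^\xi)$ as
$u\to0$.
\end{theorem}

The map $z\mapsto z/(z+2i)$ sends our half-plane onto the unit disk and fixes
$0$. By conformal invariance, for all $0<u<v<1$,
\begin{equation}\label{eq:cle}
\Pb(\text{two loops of $\Gamma$ cross }A_{u,v})\le C(v)\,u^\xi .
\end{equation}

\subsection{Consequences for the RWLS}\label{sec:csq}

The first lemma is a half-plane analog of \cite[Lemma 3.2]{GNQ1}.

\begin{lemma}\label{lem:small}
Let $\delta>0$. For all $t\ge t_0(\delta)$ and $U\subseteq H_t$, with
probability at least $c(\delta)>0$, every cluster of $\Lc_U$ whose filling
meets $B_t$ has diameter less than $\delta t$.
\end{lemma}

\begin{proof}
The event is decreasing, so we may take $U=H_t$. Apply
Theorem~\ref{thm:conv} with $Z=\{0\}$, and note that $H_t=H_{\lceil t\rceil}$.
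We obtain $\theta\in(0,1)$ and $M>1$ such that for all large real $t$, with
probability at least $1/2$, some outermost cluster has a filling that contains
$B_{t/M}$ and has all its vertices in $H_{\theta t}\cap B_{Mt}$. Hence the
decreasing event
\[
E_t:=\{\text{every cluster of $\Lc_{H_t}$ whose filling meets $B_{t/M}$ stays in }
H_{\theta t}\cap B_{Mt}\}
\]
has probability at least $1/2$.

Fix $k$ with $4M\theta^k<\delta$, and let
$E'_t:=E_t\cap E_{\theta t}\cap\dots\cap E_{\theta^kt}$. By FKG,
$\Pb(E'_t)\ge2^{-k-1}$ for large $t$. On $E'_t$, a cluster of $\Lc_{H_t}$ whose
filling meets $B_{\theta^kt/M}$ is successively a cluster of the soups in
$H_{\theta t},\dots,H_{\theta^kt}$, so it stays in $B_{M\theta^kt}$. Cover
$B_t$ by at most $C(\delta)$ boxes $z+B_{2\theta^kt/M}$ with $z\in B_t$. Since
$H_t\subseteq z+H_{2t}$, the desired event holds when all the corresponding
translates of $E'_{2t}$ do. We conclude by FKG.
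\end{proof}

For an integer $t$, let $p_t(u,v)$ be the probability that two outermost
clusters of $\Lc_{H_t}$ cross $A_{ut,vt}$.

\begin{lemma}\label{lem:limit}
For $0<u<v<1/4$, we have $\limsup_{t\to\infty}p_t(u,v)\le C(v)\,u^\xi$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:conv} sees only the clusters around marked points, so we first
check that it misses no crossing cluster. Take $0<\eta<(v-u)/10$ and
$Z:=\eta\Zb^2\cap[-1/2,1/2]^2$. Call a loop \emph{marked} if its filling meets
$tZ$. A cluster whose filling avoids $tZ$ is a cluster of the unmarked loops
that meets no marked loop. By (M2) and Lemma~\ref{lem:small}, for large $t$ the
mean number of clusters of unmarked loops crossing $A_{ut,vt}$ is at most
$C(u,v)$.

Condition on the unmarked loops, and let $K$ be such a cluster. It passes
within distance $\eta t$ of at least $(v-u)/(10\eta)$ points of $tZ$ that are
more than $6\eta t$ apart. For each such point $z$, consider the loops in
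$z+[-3\eta t,3\eta t]^2$ whose filling contains $z+[-\eta t,\eta t]^2$. These
loops lie in $H_t$, are marked, and meet $K$. For large $t$ their mass is at
least an absolute constant, since $\nu$ rescales to the Brownian loop measure
\cite{LTF}. Different points $z$ give disjoint families. Thus, outside an event
of probability at most $C(u,v)e^{-c(v-u)/\eta}$, the filling of every crossing
cluster of $\Lc_{H_t}$ meets $tZ$.

Two outermost crossing clusters have disjoint fillings. Neither filling can
then contain the square $[-ut,ut]^2$, so both frontiers cross the annulus.
Having two members that cross $A_{u,v}$ is a closed condition in the topology
of Theorem~\ref{thm:conv}. The portmanteau theorem and \eqref{eq:cle} give
\[
\limsup_{t\to\infty}p_t(u,v)\le C(v)\,u^\xi+C(u,v)\,e^{-c(v-u)/\eta},
\]
and we let $\eta\to0$.
\end{proof}

\section{Splitting lemmas}\label{sec:split}

The goal of this section is the following one-arm inequality, whose constant
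does not depend on the shape of $U$.

\begin{proposition}[Splitting an arm]\label{prop:cut}
Let $U$ be finite and blocked in $A_{s,32s}$. For all $r<s$ and $R>32s$,
\[
\pi_U(r,R)\le C\,\pi_{U\cap B_{4s}}(r,s)\;\pi_{U\setminus B_{4s}}(32s,R).
\]
\end{proposition}

We treat a single loop in Section~\ref{sec:oneloop}, and pass to chains in
Section~\ref{sec:chain}.

\subsection{A single loop}\label{sec:oneloop}

The next lemma takes the place of separation. Its left-hand side counts paths
from $S$ to $S$ that visit $F$, and it bounds them in terms of loops in the
same domain.

\begin{lemma}\label{lem:matrix}
Let $F$ and $S$ be disjoint subsets of a finite set $V$. For every real
function $f$ supported on $S$,
\[
\langle f,(G_V-G_{V\setminus F})f\rangle
\le\big(1-e^{-m_V(F,S)}\big)\,\langle f,G_Vf\rangle .
\]
\end{lemma}

\begin{proof}
Decomposing a path at its first and last visits to $F$ gives
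$G_V-G_{V\setminus F}=Q\,G_V[F]\,Q^{\mathsf T}$, where $Q(x,y)$ is the weight
of the paths in $V$ from $x$ to $y\in F$ that meet $F$ only at their final
time. So this difference is positive semidefinite, and the eigenvalues of
\[
G_V[S]^{-1/2}\;G_{V\setminus F}[S]\;G_V[S]^{-1/2}
\]
lie in $(0,1]$. By \eqref{eq:det}, their product is $e^{-m_V(F,S)}$. Each of
them is therefore at least $e^{-m_V(F,S)}$, which gives
$\langle f,G_{V\setminus F}f\rangle\ge e^{-m_V(F,S)}\langle f,G_Vf\rangle$.
\end{proof}

\begin{lemma}[Splitting a loop]\label{lem:split}
Let $U$ be finite and blocked in $A_{s,4s}$. For all $X\subseteq B_{s-1}$ and
$Y\subseteq B_{4s}^c$,
\[
m_U(X,Y)\le C\,\big(1\wedge m_{U\cap B_{2s}}(X,\partial B_s)\big)\,
\big(1\wedge m_{U\setminus B_{3s}}(Y,\partial B_{4s})\big).
\]
\end{lemma}

\begin{proof}
Let $(\Omega,S,F)$ stand for either $(B_{2s},\partial B_s,X)$ or
$(B_{3s}^c,\partial B_{4s},Y)$. Put $V:=U\cap\Omega$, and let $T$ be the set of
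vertices of $V$ that have a neighbor outside $\Omega$. An \emph{excursion} is a
path in $V$ with both endpoints in $T$. Let $w(F)$ and $w(S)$ be the total
weights of the excursions that visit $F$ and $S$, respectively.

A loop in $U$ that meets $X$ and $Y$ is a concatenation of four paths: an
excursion in $B_{2s}$ that visits $X$, a path in $U$ from $\partial B_{2s}$ to
$\partial B_{3s+1}$, an excursion in $B_{3s}^c$ that visits $Y$, and a path in
$U$ back to the starting point. These paths determine the loop, and
$\nu(\gamma)\le4^{-|\gamma|}$. Summing over the two connecting paths with
Lemma~\ref{lem:green}, we find
\[
m_U(X,Y)\le C\,w(X)\,w(Y).
\]
It remains to show that $w(F)\le C\,(1\wedge m_V(F,S))$ in both cases.

For $z\in S\cap V$, let $f(z)$ be the weight of the paths in $V$ from $T$ to
$z$ that meet $S$ only at their final time, and let $f=0$ elsewhere. Every path
from $T$ to $F$ passes through $S$. Decomposing excursions at their first and
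last visits to $S$ yields
\[
w(F)=\langle f,(G_V-G_{V\setminus F})f\rangle,\qquad w(S)=\langle f,G_Vf\rangle .
\]
By Lemma~\ref{lem:matrix}, applied to $F\cap V$ and $S\cap V$, we have
$w(F)\le(1\wedge m_V(F,S))\,w(S)$.

Finally, we bound $w(S)$. After each visit to $T$ the walk leaves $\Omega$ with
probability at least $1/4$, so $\sum_{y\in T}G_V(z,y)\le4$. Let $h(x)$ be the
probability that simple random walk from $x$ hits $S$ before leaving $\Omega$.
Then
\[
w(S)=\sum_zf(z)\sum_{y\in T}G_V(z,y)\le4\sum_zf(z)\le4\sum_{x\in T}h(x).
\]
With unit conductances and voltage $h$, each $x\in T$ has an edge that carries
the current $h(x)$ into $\Omega^c$. So the last sum is at most the effective
conductance between $S$ and $\Omega^c$ in $\Zb^2$. This is bounded by the
Dirichlet principle: the test function that is affine in $|z|$ between these
two sets has increments at most $1/s$ on $O(s^2)$ edges, and zero on all others.
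\end{proof}

\subsection{A chain of loops}\label{sec:chain}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Let $V:=U\cap B_{4s}$ and $W:=U\setminus B_{4s}$, and define
\[
I:=\{\text{a cluster of $\Lc_V$ crosses }A_{r,s}\},\qquad
O:=\{\text{a cluster of $\Lc_W$ crosses }A_{32s,R}\}.
\]
Let $X$ consist of $B_r$ and the vertices of the clusters of $\Lc_V$ that meet
it. Let $Y$ consist of $\partial B_R$ and the vertices of the clusters of
$\Lc_W$ that meet it. Then $X\subseteq B_{s-1}$ on $I^c$, and
$Y\subseteq B_{32s}^c$ on $O^c$. The random variables
\[
\varphi:=\ind_I+\ind_{I^c}\,m_V(X,\partial B_s),\qquad
\psi:=\ind_O+\ind_{O^c}\,m_W(Y,\partial B_{32s})
\]
are independent.

\medskip\noindent\textbf{Step 1: Conditioning.} We claim that
\begin{equation}\label{eq:cond}
\Pb(\text{a cluster of $\Lc_U$ crosses }A_{r,R}\mid\Lc_V,\Lc_W)\le C\varphi\psi .
\end{equation}
On $I^c$, a crossing requires a loop that meets $X$ and $B_{4s}^c$, namely the
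first loop not contained in $V$ along a chain from $B_r$ to $\partial B_R$.
Likewise, on $O^c$ it requires a loop that meets $B_{4s}$ and $Y$. Such loops
lie neither in $V$ nor in $W$, so they are not affected by the conditioning.
Lemma~\ref{lem:split} at scales $s$ and $8s$ gives
\[
m_U(X,B_{4s}^c)\le C\varphi\quad\text{on }I^c,\qquad
m_U(B_{4s},Y)\le C\psi\quad\text{on }O^c .
\]
This proves \eqref{eq:cond} on $I\cup O$. On $I^c\cap O^c$, the two required
loops are either distinct or the same, so the conditional probability is at most
\[
\alpha^2\,m_U(X,B_{4s}^c)\,m_U(B_{4s},Y)+\alpha\,m_U(X,Y).
\]
By Lemma~\ref{lem:split} at scale $s$, we have
$m_U(X,Y)\le C\varphi\,m_U(B_{4s},Y)\le C\varphi\psi$. This proves
\eqref{eq:cond}.

\medskip\noindent\textbf{Step 2: Averaging.} On $I$, call a loop of $\Lc_V$
\emph{pivotal} if $I$ fails when that one loop is removed. A pivotal loop
belongs to every chain from $B_r$ to $\partial B_s$, and in a shortest such
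chain only the last loop meets $\partial B_s$. Hence at most one pivotal loop
meets $\partial B_s$. On $I^c$, adding any loop in $V$ that meets $X$ and
$\partial B_s$ makes $I$ occur, with that loop pivotal. By \eqref{eq:palm},
\[
\alpha\,\Eb\big[\ind_{I^c}\,m_V(X,\partial B_s)\big]
\le\Eb\big[\#\{\text{pivotal loops meeting }\partial B_s\}\big]\le\Pb(I).
\]
Thus $\Eb\varphi\le(1+\alpha^{-1})\Pb(I)$, and in the same way
$\Eb\psi\le(1+\alpha^{-1})\Pb(O)$. Taking expectations in \eqref{eq:cond}
finishes the proof.
\end{proof}

\section{Arm events in the RWLS}\label{sec:arm}

We localize one cluster in Section~\ref{sec:local}, and two clusters in
Section~\ref{sec:two}. Theorem~\ref{thm:main} follows in Section~\ref{sec:end}.

\subsection{Locality for one cluster}\label{sec:local}

\begin{definition}
Let $\lambda:=64$. The \emph{core} of $A=A_{a,b}$ is
$A^\circ:=A_{\lambda a,b/\lambda}$. When we use this notation, we assume that
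$b/\lambda$ is an integer larger than $\lambda a$. A cluster \emph{spans} $A$
if it crosses $A^\circ$ and is contained in $\{a<|z|<b\}$.
\end{definition}

\begin{proposition}[Locality]\label{prop:local}
Let $A_j=A_{a_j,b_j}$, where $r\le a_1<b_1<\dots<a_n<b_n\le R$. If $U$ is
finite and blocked in each $A_j$, then
\[
\pi_U(r,R)\le C^n\,\Pb(\text{each $A_j$ is spanned by a cluster of }\Lc_U).
\]
\end{proposition}

To confine the clusters, we use the following estimate.

\begin{lemma}\label{lem:barrier}
If $U$ is finite and blocked in $A_{s,8s}$, then $\pi_U(s,8s)\le1-c$.
\end{lemma}

\begin{proof}
With probability at least $c$, all clusters of $\Lc_{U\cap B_{8s}}$ have
diameter less than $s$. For large $s$ this is Lemma~\ref{lem:small} with
$t=9s$, and for bounded $s$ the soup is empty with probability at least $c$.
Independently, with probability at least $c$, no loop of $\Lc_U$ meets both
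$B_{2s-1}$ and $B_{8s}^c$, by Lemma~\ref{lem:split} at scale $2s$. When both
events hold, every cluster of $\Lc_U$ that meets $B_s$ stays in $B_{2s-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $V_j:=U\cap(B_{b_j/16}\setminus B_{8a_j})$, and let $E_j$ be the event that
a cluster of $\Lc_{V_j}$ crosses $A_j^\circ$. Apply
Proposition~\ref{prop:cut} with $s=2a_j$, bounding the first factor by $1$, and
then with $s=b_j/64$. This gives
\[
\pi_U(a_j,R)\le C\,\pi_{U\setminus B_{8a_j}}(64a_j,R)
\le C^2\,\Pb(E_j)\,\pi_U(b_j/2,R).
\]
Since $\pi_U(\cdot,R)$ is nondecreasing, induction yields
$\pi_U(r,R)\le C^{2n}\prod_j\Pb(E_j)$.

Let $E_0$ be the event that no cluster of $\Lc_U$ crosses any of the $2n$
annuli $A_{a_j,8a_j}$ and $A_{b_j/8,b_j}$. By Lemma~\ref{lem:barrier} and FKG,
$\Pb(E_0)\ge c^{2n}$. The event $E_0$ depends only on the loops that meet these
annuli, which are disjoint from all the $V_j$. So $E_0,E_1,\dots,E_n$ are
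independent. On their intersection, the cluster of $\Lc_U$ that contains the
crossing given by $E_j$ reaches neither $\partial B_{a_j}$ nor
$\partial B_{b_j}$, and hence spans $A_j$.
\end{proof}

\subsection{Two clusters: product over scales}\label{sec:two}

Let $\rho\ge2\lambda^4$ be a multiple of $\lambda^2$. The constants in this
subsection do not depend on $\rho$.

\begin{definition}
Let $b=\rho a$ and $A=A_{a,b}$. A pair of clusters $(K,K')$ is \emph{good} for
$A$ if $K$ spans $A$, $K'$ spans $A^\circ$, and $K'\cap\Fill(K)=\emptyset$. We
denote by $N(a)$ the number of good pairs of clusters of $\Lc_{H_b\cap B_{4b}}$.
\end{definition}

\begin{proposition}\label{prop:product}
Let $a_j:=(4\rho)^{j-1}a_1$, and suppose that $d_1\le a_1$ and
$a_{n+1}\le d_2$. Let $D\supseteq B_{d_2}$ be finite, and let $\Ac$ be the
event that two distinct clusters of $\Lc_D$ cross $A_{d_1,d_2}$. Then
\[
\Pb(\Ac)\le C^n\prod_{j=1}^n\Eb N(a_j).
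\]
\end{proposition}

\begin{proof}
Write $b_j:=\rho a_j$ and $A_j:=A_{a_j,b_j}$.

\medskip\noindent\textbf{Step 1: The second cluster.} Explore as in (M2) until
a cluster crossing $A_{d_1,d_2}$ is found. If this happens, then
$D\setminus\Lambda$ is blocked in every $A_j$, and the conditional probability
of $\Ac$ is $\pi_{D\setminus\Lambda}(d_1,d_2)$. Proposition~\ref{prop:local},
applied in $D\setminus\Lambda$, gives $\Pb(\Ac)\le C^n\,\Pb(\Ec)$, where
\[
\Ec:=\{\text{a cluster of $\Lc_D$ crosses $A_{d_1,d_2}$, and each $A_j$ is
spanned by a cluster of }\Lc_D\}.
\]

\medskip\noindent\textbf{Step 2: The first cluster.} Let
$\mathbf K=(K_1,\dots,K_n)$ range over the possible values of clusters spanning
$A_1,\dots,A_n$. Let $E_{\mathbf K}$ be the event that all the $K_j$ are
clusters of $\Lc_D$, and put $U_{\mathbf K}:=D\setminus\bigcup_j\Fill(K_j)$. By
(M1), $\Lc_{U_{\mathbf K}}$ is independent of $E_{\mathbf K}$. On
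$E_{\mathbf K}$, every cluster of $\Lc_D$ is either contained in $\Fill(K_j)$
or disjoint from it. So the clusters of $\Lc_{U_{\mathbf K}}$ are exactly those
of $\Lc_D$ that lie outside all these fillings. They include any cluster that
reaches $\partial B_{d_2}$. Hence
\[
\Pb(\Ec)\le\sum_{\mathbf K}\Pb(E_{\mathbf K})\,\pi_{U_{\mathbf K}}(d_1,d_2).
\]
The set $U_{\mathbf K}$ is blocked in each $A_j^\circ$, by $K_j$. We apply
Proposition~\ref{prop:local} to these smaller annuli and obtain
\[
\Pb(\Ec)\le C^n\sum_{\mathbf K}\Pb\big(E_{\mathbf K}\cap
\{\text{each $A_j^\circ$ is spanned by a cluster $K'_j$ of }\Lc_{U_{\mathbf K}}\}\big).
\]
On the event in this sum, $(K_j,K'_j)$ is a pair of clusters of $\Lc_D$ that is
good for $A_j$. Both lie in $B_{b_j-1}\subseteq H_{b_j}\cap B_{4b_j}\subseteq D$,
so the pair is counted by $N(a_j)$. The sum is therefore at most
$\Eb\prod_jN(a_j)$.

\medskip\noindent\textbf{Step 3: Independence.} A good pair for $A_j$ avoids
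$B_{a_j}$. By (M1), $N(a_j)$ thus depends only on the loops that are contained
in $B_{4b_j}=B_{a_{j+1}}$ but not in $B_{a_j}$. These families of loops are
disjoint, so the variables $N(a_j)$ are independent.
\end{proof}

Each factor can be compared with a four-arm probability in a half-plane.

\begin{lemma}\label{lem:block}
We have $\limsup_{a\to\infty}\Eb N(a)\le C\rho^{-\xi}$.
\end{lemma}

\begin{proof}
Let $b=\rho a$ be large, and put $u:=\lambda^2/\rho$ and $v:=\lambda^{-2}$, so
that $u\le v/2$. Fix a possible value $(K,K')$ of a good pair for $A_{a,b}$.
Both sets cross $A_{ub,vb}$, so their diameters are at least $vb/2$.

The set $H_b$ is blocked in $A_{b,4b}$. Applying Lemma~\ref{lem:split} to its
finite subsets, we get $m_{H_b}(B_{b-1},B_{4b}^c)\le C$. So with probability at
least $c$, independently of $\Lc_{H_b\cap B_{4b}}$, no other loop of
$\Lc_{H_b}$ meets $B_{b-1}$. Therefore
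\[
\Pb(K,K'\text{ are clusters of }\Lc_{H_b\cap B_{4b}})
\le C\,\Pb(K,K'\text{ are clusters of }\Lc_{H_b}).
\]
Condition on the event on the right. By (M1) and Lemma~\ref{lem:small}, with
probability at least $c$, every other cluster whose filling meets $B_b$ has
diameter less than $vb/2$. In that case no other cluster crosses $A_{ub,vb}$,
or contains $K$ or $K'$ in its filling. Moreover, $K'\not\subseteq\Fill(K)$ by
definition, and $K\not\subseteq\Fill(K')$ because $K$ reaches
$\partial B_{b/\lambda}$ while $K'$ stays strictly inside. Thus
\begin{multline*}
\Pb(K,K'\text{ are clusters of }\Lc_{H_b\cap B_{4b}})\\
\le C\,\Pb(K,K'\text{ are the only clusters of $\Lc_{H_b}$ crossing
$A_{ub,vb}$, and both are outermost}).
\end{multline*}
The events on the right are disjoint for different good pairs, the order in a
pair being determined by which cluster reaches $\partial B_{b/\lambda}$.
Summing gives $\Eb N(a)\le C\,p_b(u,v)$. Since $v$ is an absolute constant,
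Lemma~\ref{lem:limit} finishes the proof.
\end{proof}

\subsection{Consequence: the four-arm bound}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<\xi$. We may also assume that $D$ is finite. Indeed,
chains are finite, so if two distinct clusters of $\Lc_D$ cross $A_{d_1,d_2}$,
then the same is true of $\Lc_{D\cap B_k}$ for all large $k$, and Fatou's lemma
applies.

Let $C_1$ be the constant in Proposition~\ref{prop:product}. By
Lemma~\ref{lem:block}, we can choose first $\rho$ and then an integer
$a_0\ge1$, depending only on $\alpha$ and $\eps$, such that
\[
C_1\,\Eb N(a)\le(4\rho)^{-\xi+\eps}\qquad\text{for all }a\ge a_0 .
\]
Take $a_1:=a_0d_1$, and let $n\ge0$ be the smallest integer with
$(4\rho)^{n+1}a_1>d_2$. By Proposition~\ref{prop:product} if $n\ge1$, and
trivially if $n=0$,
\[
\Pb(\Ac)\le(4\rho)^{-n(\xi-\eps)}\le(4\rho a_0)^{\xi}\,(d_2/d_1)^{-\xi+\eps}.
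\qedhere
\]
\end{proof}

\end{document}
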